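# Birkhoff–James orthogonality determines the norm beyond smoothness and without bijectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is known that an isomorphism between the Birkhoff–James orthogonality graphs of two smooth normed spaces of dimension at least three is induced by an isometry. We extend this in three ways.

- In every dimension, no hypothesis on the second space is needed, and the first may be any space with enough smooth points, such as $L^1[0,1]$.
- In finite dimension, the result holds for norms with a small singular set. For strongly convex norms we find the critical dimension of that set.
- In finite dimension with a smooth target, the map need not be injective or surjective, and need only preserve orthogonality in one direction.

All results hold over both $\mathbb R$ and $\mathbb C$.

## 1. Introduction

All spaces are normed spaces over $\mathbb F\in\{\mathbb R,\mathbb C\}$, not necessarily complete. Write $x\perp y$ if $\|x+\lambda y\|\ge\|x\|$ for all $\lambda\in\mathbb F$. This relation makes the projective space $\mathbb PX$ a loopless directed graph $\Gamma(X)$.

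A map $\Phi:\mathbb PX\to\mathbb PY$ is a *homomorphism* if $x\perp y$ implies $\Phi x\perp\Phi y$. It is an *isomorphism* if it is bijective and both $\Phi$ and $\Phi^{-1}$ are homomorphisms. It is *standard* if it is induced by a surjective linear or conjugate-linear isometry. We call $X$ **rigid** if, for every normed space $Y$, every isomorphism $\Gamma(X)\to\Gamma(Y)$ is standard.

For $x\ne0$ let $J(x)=\{f\in X^*:\|f\|=1,\ f(x)=\|x\|\}$. The point $x$ is *smooth* if $J(x)$ has a single element $f_x$.

### Previous results

Building on Blanco and Turnšek [2], Arambašić, Guterman, Kuzma, Rajić and Zhilina [1, Theorem 3.5] proved that isomorphisms are standard when $X,Y$ are smooth Banach spaces, $X$ is reflexive and $\dim X\ge3$. Tanaka [3] obtained this for real spaces without reflexivity. The best general theorem I know is that of Ilišević and Turnšek [4]. It needs neither reflexivity nor completeness, but assumes that **both spaces are smooth**. In finite dimension, smoothness of one space implies that of the other [1, 5].

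For nonsmooth spaces, isomorphisms have been described in special cases, such as abelian and finite-dimensional $C^*$-algebras (see [6] and its references). Tanaka [3] constructed non-rigid real spaces of every dimension at least three. They are $\ell_\infty$-sums, so they are not strictly convex.

Homomorphisms of a finite-dimensional Hilbert space of dimension at least three into itself are standard, by Fošner, Kuzma, Kuzma and Sze [7] and by Pankov and Vetterlein [8].

### New results

Say that $X$ has **property (S)** if, for every finite-dimensional subspace $M\subset X$ and every nonzero $h\in M^*$, there is a smooth point $x\in X$ such that $f_x|_M$ is a nonzero multiple of $h$. The point $x$ need not lie in $M$.

**Theorem A.** *Every normed space of dimension at least three with property (S) is rigid. This includes:*

1. *every smooth normed space of dimension at least three;*
2. *$L^p([0,1];Z)$ for every $1\le p<\infty$ and every separable Banach space $Z\neq0$, in particular $L^1[0,1]$.*

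Now let $\dim X=n<\infty$ and $\kappa=\dim_{\mathbb R}\mathbb F$. Let $\Sigma\subset X$ be the set of nonzero nonsmooth vectors, and let $\mathcal H^s$ denote Hausdorff measure. Put
$$E(X)=\{[f_x]:x\text{ smooth}\}\subset\mathbb PX^*.$$
This set is analytic, hence measurable. A norm is *strongly convex* if $\|\cdot\|^2-c|\cdot|^2$ is convex for some $c>0$ and some equivalent Hilbert norm $|\cdot|$.

**Theorem B.** *Let $3\le n=\dim X<\infty$. Then $X$ is rigid in each of the following cases:*

1. *$\mathcal H^{\kappa(n-2)}(\Sigma)=0$;*
2. *$\mathcal H^{\kappa(n-1)}(\Sigma)=0$ and $E(X)$ has positive measure.*

*The set $E(X)$ has positive measure if the norm is strongly convex, or if some exposed point of the unit ball has a neighbourhood of smooth points.*

For example, case 2 covers $|x|+\sum_k2^{-k}\operatorname{dist}(x,N_k)$ for any subspaces $N_k$ of codimension at least two. The singular set of such a norm can be dense.

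**Theorem C.** *Let $X$ be any normed space with $3\le\dim X<\infty$, and let $Y$ be smooth with $\dim Y\le\dim X$. Then every homomorphism $\Gamma(X)\to\Gamma(Y)$ is standard.*

The last theorem shows that the exponent in Theorem B(2) is sharp. It also shows that uniform convexity cannot replace smoothness.

**Theorem D.** *Let $(H,|\cdot|)$ be a Hilbert space of dimension at least three, and let $0<\varepsilon<1$. There are continuum many strongly convex norms $N$ on $H$ such that:*

- *$|\cdot|\le N\le(1+2\varepsilon)|\cdot|$, and $N$ is $C^\infty$ off one hyperplane;*
- *their graphs are all isomorphic;*
- *no two of them are linearly or conjugate-linearly isometric.*

I do not know whether the condition on $E(X)$ in Theorem B(2) can be dropped.

## 2. Preliminaries

We often write $x$ for $[x]$. A *line* is a projective line. The set $x^\perp=\{y\in\mathbb PX:x\perp y\}$ is closed and does not contain $x$. We use two standard facts.

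**(J1)** A vector $x\ne0$ is orthogonal to every vector of a subspace $N$ if and only if some $f\in J(x)$ vanishes on $N$. This is James' criterion.

**(J2)** If $N\subsetneq M$ are subspaces and $\dim N<\infty$, then some nonzero $x\in M$ is orthogonal to $N$. Take a vector of least norm in a nontrivial coset of $N$.

We also use four published results.

- **[2]** A nonzero linear map $V$ between normed spaces with $x\perp y\Rightarrow Vx\perp Vy$ is a scalar multiple of an isometry.
- **[9]** An injective map $\mathbb PX\to\mathbb PY$ that sends lines into lines, and whose image is not contained in a line, is induced by an injective $\sigma$-semilinear map for some field endomorphism $\sigma$ of $\mathbb F$.
- **[1, Lemma 3.1]** A field endomorphism of $\mathbb C$ that is bounded on a nonconstant path is the identity or complex conjugation.
- **[5, Theorem 1.3]** If $\Phi:\Gamma(X)\to\Gamma(Y)$ is an isomorphism and $\dim X<\infty$, then $\dim Y=\dim X$ and $\Phi$ maps smooth points onto smooth points.

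The next lemma extends the final step of [1] to arbitrary norms.

**Lemma 1.** *Let $\Phi:\mathbb PX\to\mathbb PY$ be an injective homomorphism that sends lines into lines and whose image is not contained in a line. Then $\Phi$ is induced by a linear or conjugate-linear isometry.*

*Proof.* By [9], $\Phi$ is induced by an injective $\sigma$-semilinear map $V$, and $V$ preserves $\perp$. By [2], applied to $Y$ or its conjugate space, it suffices to show that $\sigma$ is the identity or conjugation. This is automatic over $\mathbb R$. So let $\mathbb F=\mathbb C$, and work in a two-dimensional subspace of $X$.

Let $x,z\ne0$, $f\in J(x)$ and $g\in J(z)$. With $c=f(z)/f(x)$ we have $x\perp z-cx$. Hence $Vx\perp Vz-\sigma(c)Vx$, which gives $\|Vz\|\ge|\sigma(c)|\,\|Vx\|$. Interchanging $x$ and $z$ and multiplying the two inequalities, we get
$$\Big|\sigma\Big(\frac{f(z)g(x)}{f(x)g(z)}\Big)\Big|\le1 .$$

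Fix $(z,g)$. The fraction equals $1$ at $(x,f)=(z,g)$, and equals $0$ when $g(x)=0$. By Minty's theorem, $(x,\xi)\mapsto x+\xi$ maps the graph of the subdifferential of $\frac12\|\cdot\|^2$ homeomorphically onto $\mathbb R^4$. Hence $\{(x,f):x\ne0,\ f\in J(x)\}$ is homeomorphic to $\mathbb R^4\setminus\{0\}$, which is path connected. Thus $\sigma$ is bounded on a nonconstant path, and [1, Lemma 3.1] applies. ∎

## 3. Proof of Theorem A

Let $X$ have (S) and $\dim X\ge3$. Let $\Phi:\Gamma(X)\to\Gamma(Y)$ be an isomorphism and put $\psi=\Phi^{-1}$. By [5], $\dim Y\ge3$. By Lemma 1, it suffices to show that $\psi$ sends lines into lines. The difficulty is that $Y$ is not known to have any smooth points.

A *block* is a subset of $\mathbb PY$ of the form
$$(\Phi x)^\perp=\psi^{-1}(\mathbb P\ker f_x),\qquad x\text{ smooth}.$$
For a finite-dimensional subspace $M\subset X$ put $\widetilde M=\psi^{-1}(\mathbb PM)$. Write $\langle a_1,\dots,a_k\rangle$ for $\widetilde M$ when $M$ is spanned by $\psi a_1,\dots,\psi a_k$. A block that contains $a_1,\dots,a_k$ contains $\langle a_1,\dots,a_k\rangle$.

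**(Sep)** *If $T$ is a nonempty finite set disjoint from $\widetilde M$, then some block contains $\widetilde M$ and misses $T$.*

Indeed, apply (S) to a functional on $M+\operatorname{span}\psi(T)$ that vanishes on $M$ and at no point of $\psi(T)$. In particular, $\widetilde M$ is an intersection of blocks.

**(Conn)** *The intersection of a block $u^\perp$ with a line $L=\mathbb PW$ is path connected.*

Indeed, by (J1) it is either $L$, or the set of kernels of the elements of the convex set $J(u)|_W\subset W^*\setminus\{0\}$.

### Real scalars

A line $L$ is a topological circle. For distinct $p,q\in L$, one of the two arcs between them lies in $\langle p,q\rangle$. Otherwise (Sep) gives a block containing $p,q$ and missing a point of each arc, contrary to (Conn).

Suppose that $a,b,c\in L$ have independent images. Then the arc from $a$ to $b$ that avoids $c$ lies in $\langle a,b\rangle$. Let $e$ be an interior point of this arc. One of the arcs from $e$ to $c$ lies in $\langle e,c\rangle$, and it contains $a$ or $b$, say $a$. Then $c\in\langle e,c\rangle=\langle e,a\rangle=\langle a,b\rangle$, a contradiction.

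### Complex scalars

A line $L=\mathbb PW$ is now a Riemann sphere. Its circles are the sets $\{\ker g:g\in P\setminus\{0\}\}$, where $P\subset W^*$ is a real two-dimensional subspace that is not a complex subspace. Interiors are taken relative to $L$.

**Step 1.** *If $a_0,\dots,a_3\in L\cap\widetilde M$ do not lie on a circle, then $a_0$ is in the closure of the interior of $L\cap\widetilde M$.*

We may assume $L\not\subset\widetilde M$. For each nonempty finite $T\subset L\setminus\widetilde M$, choose a block $u_T^\perp\supset\widetilde M$ that misses $T$. For each $i$, choose an element of $J(u_T)$ vanishing on $a_i$. Its restriction to $W$ is nonzero, because the block misses $T$. Divide the restriction by its norm to obtain $g_{i,T}\in W^*$.

Direct the sets $T$ by inclusion and pass to a subnet along which $g_{i,T}\to g_i$ for all $i$. Then $\ker g_i=a_i$. Let
$$O=\{[w]\in L:\ 0\text{ is an interior point of }\operatorname{conv}\{g_0(w),\dots,g_3(w)\}\subset\mathbb C\}.$$
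This set is open. If $[w]\in O$, then eventually $0\in\operatorname{conv}\{g_{i,T}(w)\}$, and so $[w]\in u_T^\perp$ by convexity of $J(u_T)$. Every point of $L\setminus\widetilde M$ eventually belongs to $T$. Therefore $O\subset\widetilde M$.

It remains to show that $a_0\in\overline O$. The $a_i$ are not on a circle, so the real span of the $g_i$ has dimension at least three. After renumbering $a_1,a_2,a_3$, the functionals $g_0,g_1,g_2$ are independent over $\mathbb R$. Their real span $R$ contains at most one complex one-dimensional subspace, since two would span $W^*$.

For $s,t>0$ let $[w]=\ker(g_0+sg_1+tg_2)$. Then $0$ is a strictly positive combination of $g_0(w),g_1(w),g_2(w)$. If these three numbers span $\mathbb C$ over $\mathbb R$, then $[w]\in O$. Otherwise evaluation at $w$ has a kernel of real dimension at least two in $R$, so $R$ contains the annihilator of $w$. This happens for at most one point $[w]$.

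Finally, $[w]\to a_0$ as $s,t\to0$, and $[w]$ is not constant on any square $0<s,t<\delta$. Hence $a_0\in\overline O$.

**Step 2.** *If a block $B$ does not contain $L$, then $B\cap L$ lies in a circle.*

Suppose not, and write $B=\psi^{-1}(\mathbb P\ker f)$. By Step 1 there is a finite-dimensional $M\subset\ker f$ such that $L\cap\widetilde M$ has nonempty interior $D$. Choose such an $M$ of least dimension.

We claim that $\langle a,b,c\rangle=\widetilde M$ for any three distinct points $a,b,c\in D$. The set $L\setminus B$ is open and nonempty, so it contains a point $e$ off the circle through $a,b,c$. Let $M'=\operatorname{span}\psi\{a,b,c,e\}$. By Step 1, $L\cap\widetilde{M'}$ has interior points in $D$. By minimality $M\cap M'=M$. Thus
$$M\subset M'\cap\ker f=\operatorname{span}\psi\{a,b,c\},$$
which proves the claim.

Now take distinct $a,b\in D$ and any $e\in L\setminus B$. Since $\langle a,e\rangle\cap B=\{a\}$, (Sep) gives a block $B'$ that contains $a$ and $e$ but not $b$. By (Conn), $B'\cap L$ contains a path from $a$ to $e$, and hence three points of $D$. By the claim, $B'\supset\widetilde M\ni b$, a contradiction.

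**Step 3.** *If $x$ is smooth and $u$ is a unit vector representing $\Phi x$, then $J(u)$ is a point or a segment.*

Otherwise there are $f_0,f_1,f_2\in J(u)$ such that $f_1-f_0$ and $f_2-f_0$ are independent over $\mathbb R$. These two functionals are either independent over $\mathbb C$ or nonreal multiples of each other. In both cases there is $v\in Y$ such that $f_0(v),f_1(v),f_2(v)$ are the vertices of a nondegenerate triangle.

For every $z$ in this triangle, $u\perp v-zu$. So the block $u^\perp$ has interior points in the line through $u$ and $v$, but does not contain $u$. This contradicts Step 2.

**Step 4.** *In Step 3, $J(u)$ is a point.*

Suppose $J(u)=[f,f']$ with $f\ne f'$. Since $f(u)=f'(u)=1$, these functionals are independent. Choose a three-dimensional subspace $Y_0\subset Y$ on which they remain independent.

For independent $g,g'\in Y_0^*$, call
$$\bigcup_{0\le t\le1}\mathbb P\ker\big((1-t)g+tg'\big)$$
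a *fan*. Its *sides* are the lines for $t=0$ and $t=1$, and its *vertex* is their common point. A line avoiding the vertex meets the fan in an arc whose endpoints lie on the two sides. A line through the vertex either lies in the fan or meets it only in the vertex.

By Step 3, the trace of a block on $\mathbb PY_0$ is a line, a fan or all of $\mathbb PY_0$. Choose three nonconcurrent lines in $\mathbb PY_0$, and on each of them four points not on a circle. By Step 2, a block containing these twelve points contains the three lines, and hence contains $\mathbb PY_0$. By (Sep), $\psi(\mathbb PY_0)\subset\mathbb PM$, where $M$ is spanned by the images of the twelve points.

Let $h_0=f_x|_M$. The set $B_0=\{v\in\mathbb PY_0:h_0(\psi v)=0\}=u^\perp\cap\mathbb PY_0$ is a fan. Call its vertex $p$. Choose $h_1\in M^*$ with $h_1(\psi p)\ne0$, and put $h_2=h_0+h_1$. By (S), the sets $B_i=\{v\in\mathbb PY_0:h_i(\psi v)=0\}$, $i=1,2$, are traces of blocks. Both miss $p$, and
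$$B_1\cap B_2=B_1\cap B_0=B_2\cap B_0 .$$

For every line $\ell\subset B_1$, the set $\ell\cap B_2=\ell\cap B_0$ is an arc. Hence $B_2$ is a fan, and by symmetry so is $B_1$. Each endpoint of this arc lies both on a side of $B_0$ and on a side of $B_2$. The sides of $B_2$ miss $p$, so they differ from those of $B_0$, and there are at most four such points. Thus the fan $B_1$ contains at most six lines, which is absurd.

**Conclusion.** By Step 4, every block is a hyperplane. For distinct $a,b\in\mathbb PY$, the set $\langle a,b\rangle$ is an intersection of blocks, so it contains the line through $a$ and $b$. Hence $\psi$ sends lines into lines, and $X$ is rigid.

### The examples

Suppose $X$ is smooth. Given $M$ and $h$, use (J2) to choose $0\ne x\in M$ orthogonal to $\ker h$. Then $f_x|_M$ is a nonzero multiple of $h$. So $X$ has (S).

Now let $X=L^p([0,1];Z)$. By Mazur's theorem, the unit sphere of $Z$ contains a dense sequence of smooth points. Their supporting functionals $\varphi_j$ separate the points of $Z$. Given a finite-dimensional $M\subset X$, the functionals $a\mapsto\int_A\varphi_j(a(t))\,dt$, with $A$ measurable, separate the points of $M$. Hence they span $M^*$.

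It follows that a positive multiple of any nonzero $h\in M^*$ has the form
$$a\mapsto\sum_{k=1}^r\int_0^1w_k(t)\,\chi_k(a(t))\,dt .$$
Here each $\chi_k$ is a unimodular multiple of some $\varphi_j$, and the $w_k\ge0$ are simple functions with $\sum w_k\le1$. By adding terms $\chi_1$ and $-\chi_1$ with equal weights, we may assume $\sum w_k=1$.

Partition $[0,1]$ into finitely many sets on which all $w_k$ are constant. Consider the atomless vector measure $A\mapsto(\int_A\chi_k(a))_{k,a}$, where $a$ runs over a basis of $M$. By Lyapunov's convexity theorem, each set of the partition can be split so that this measure is divided in the proportions $w_k$. This gives a partition $A_1,\dots,A_r$ of $[0,1]$ for which the displayed functional equals
$$F(a)=\sum_k\int_{A_k}\chi_k(a(t))\,dt\qquad\text{on }M .$$

Let $\xi_k\in Z$ be a smooth unit vector with supporting functional $\chi_k$, and put $x=\sum_k1_{A_k}\xi_k$. By dominated convergence, the norm of $X$ is Gâteaux differentiable at $x$ with derivative $\operatorname{Re}F$. So $x$ is smooth and $f_x=F$, which proves (S). ∎

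## 4. Proof of Theorem B

**Lemma 2.** *Suppose $\mathcal H^{\kappa(n-k)}(\Sigma)=0$. If $M$ is a $k$-dimensional subspace and $z\notin M$, then there is a smooth $x$ with $f_x|_M=0$ and $f_x(z)\ne0$.*

*Proof.* Let $\pi:X\to X/M$ be the quotient map. It is Lipschitz, so $\pi(\Sigma)$ is Lebesgue null. Choose $\xi\notin\pi(\Sigma)$ with $\|\xi-\pi z\|<\|\xi\|$, and let $x$ be a lift of $\xi$ of least norm. Then $x$ is smooth. For $g\in J(\xi)$ we have $f_x=g\circ\pi$ and $g(\pi z)\ne0$. ∎

We need a fundamental theorem of projective geometry for sets of positive measure, with no regularity assumption on the map. The majority argument in its proof follows the idea used for almost additive functions [10].

**Lemma 3.** *Let $n\ge3$ and let $E\subset\mathbb P\mathbb F^n$ be measurable, of positive measure. Let $S:E\to\mathbb P\mathbb F^n$ be injective and preserve linear independence in both directions. Then, in suitable coordinates on the source and the target, there is a field endomorphism $\sigma$ such that*
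$$S[t_1:\dots:t_n]=[\sigma t_1:\dots:\sigma t_n]\quad\text{on all of }E .$$

*Proof.* Put $m=n-1$. By Fubini's theorem there is a hyperplane $\Pi$ such that $D=E\cap\Pi$ has positive measure in $\Pi$. Then $S(D)$ spans a hyperplane $\Pi'$, and $S(E\setminus\Pi)$ misses $\Pi'$. Identify the complements of $\Pi$ and $\Pi'$ with $\mathbb F^m$, and their points with directions. Fix a compact set $E_0\subset E\setminus\Pi$ of positive measure.

If $p,q\in E_0$ and $[q-p]\in D$, then $[Sq-Sp]=S[q-p]$. So a parallelogram with vertices in $E_0$ and two distinct side directions in $D$ is mapped to a parallelogram.

*Additivity.* Choose bases $(e_i)$ and $(e_j')$ of $\mathbb F^m$ whose $2m$ directions are distinct and lie in $D$. Given $p$, $p'=p+\sum k_je_j'$ and $h=\sum h_ie_i$, consider the grid
$$p_{ij}=p+\sum_{r\le i}h_re_r+\sum_{r\le j}k_re_r',\qquad0\le i,j\le m .$$
If the grid lies in $E_0$, summing the parallelogram identities over its cells gives
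$$S(p+h)-S(p)=S(p'+h)-S(p').\tag{1}$$
(For a degenerate cell the identity is trivial.)

Let $\delta=1/(200(m+1)^2)$. By the density theorem there is a product $Q$ of intervals or discs, in the coordinates $(e_j')$, with $|Q\setminus E_0|\le\delta|Q|$. Choose a ball $U$ about $0$ so small that, for $h\in U$, translation by any partial sum $\sum_{r\le i}h_re_r$ moves at most a fraction $\delta$ of $Q$ out of $Q$.

Fix $h\in U$, and choose $p,p'$ independently and uniformly in $Q$. Each $p_{0j}$ is uniform in $Q$, so $p_{ij}\notin E_0$ with probability at most $2\delta$. Thus the whole grid lies in $E_0$ with probability at least $0.99$.

Call $(p,h)\in Q\times U$ *good* if the grid lies in $E_0$ for more than half of all $p'\in Q$. This is a measurable condition that does not involve $S$. For each $h$, at least a fraction $0.98$ of the points $p$ are good. Any two of them share a suitable $p'$. By (1), $S(p+h)-S(p)$ therefore has the same value $a(h)$ for all good $p$.

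If $h,k,h+k\in U$, there is a $p$ for which $(p,h)$, $(p+h,k)$ and $(p,h+k)$ are all good, since this fails on a fraction at most $0.06+\delta$ of $Q$. Hence $a(h+k)=a(h)+a(k)$. The formula $a(h)=Na(h/N)$, for large integers $N$, extends $a$ to an additive map on $\mathbb F^m$. It satisfies
$$a(h)\ne0\quad\text{and}\quad[a(h)]=S[h]\qquad\text{whenever }[h]\in D.\tag{2}$$

By Fubini's theorem there is a $p_0$ such that $(p_0,h)$ is good for a set of $h$ of positive measure. Take $p_0$ and $Sp_0$ as origins. Then $S=a$ on a set $E_1\subset E_0$ of positive measure.

*Multiplicativity.* Rescale the $e_i$ so that $[e_1+\dots+e_m]\in D$. Use $(e_i)$ as a basis of the source and $(a(e_i))$ as a basis of the target. Applying (2) to the axes and the diagonal gives
$$a(t_1,\dots,t_m)=(\sigma t_1,\dots,\sigma t_m),$$
where $\sigma$ is additive and $\sigma(1)=1$. If $[1:c:\cdots]\in D$, then (2) gives $\sigma(tc)=\sigma(t)\sigma(c)$ for all $t$. The scalars $c$ with this property form an additive group containing a set of positive measure. By Steinhaus' theorem this group is $\mathbb F$. So $\sigma$ is a field endomorphism.

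*Extension to $E$.* Let $\hat\sigma$ apply $\sigma$ to the homogeneous coordinates, so that $S=\hat\sigma$ on $E_1$. Let $f\in E$. By integration in polar coordinates about $f$, there are two distinct lines through $f$, each containing two points of $E_1$. The images of these two pairs span two distinct lines, and both lines contain $Sf$ and $\hat\sigma f$. Hence $Sf=\hat\sigma f$. ∎

*Proof of Theorem B.* Let $\Phi:\Gamma(X)\to\Gamma(Y)$ be an isomorphism. By [5], $\dim Y=n$, and for smooth $x$ the map $\Phi$ sends the hyperplane $x^\perp$ onto the hyperplane $(\Phi x)^\perp$.

In case 1, Lemma 2 with $k=2$ shows that every line of $\mathbb PX$ is an intersection of such hyperplanes. Its image is therefore a projective subspace. Hence $\Phi^{-1}$ sends lines into lines, and Lemma 1 applies.

In case 2, define $S:E(X)\to\mathbb PY^*$ by $\mathbb P\ker Sf=\Phi(\mathbb P\ker f)$. A functional $f$ lies in the span of $f_1,\dots,f_r$ exactly when $\bigcap\ker f_i\subset\ker f$. So $S$ satisfies the hypotheses of Lemma 3, and $S=\hat\sigma$ in suitable coordinates.

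By Lemma 2 with $k=1$, each $y\in\mathbb PX$ is the common zero of $n-1$ independent elements of $E(X)$. Then $\Phi y$ is the common zero of their images, which is $\hat\sigma y$ in the dual coordinates. Thus $\Phi$ sends lines into lines, and Lemma 1 applies.

It remains to check the two criteria for positive measure. If the norm is strongly convex, then the gradient of $q=\frac12\|\cdot\|^2$ satisfies $|\nabla q(x)-\nabla q(y)|\ge c|x-y|$ at smooth points. The set of smooth points has full measure and is thus a Lipschitz image of $\{\|x\|f_x:x\text{ smooth}\}$. So the latter set is not null, and neither is $E(X)$.

If a unit functional $f_0$ exposes a point $x_0$, then by compactness the unit functionals near $f_0$ take the value $1$ on the unit ball only near $x_0$. If all points near $x_0$ are smooth, $E(X)$ therefore has nonempty interior. ∎

## 5. Proof of Theorem C

Let $n=\dim X$ and let $\Phi$ be a homomorphism. Step 1 adapts [1, Lemma 2.5] and [8, Lemma 1]. The incidence argument in Step 2 is in the spirit of projective colourings [11]. Step 3 takes the place of Gleason's theorem, which is used in [8] and is not available here.

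**Step 1.** *The image of a $k$-dimensional subspace $M$ spans a $k$-dimensional subspace.*

Choose a complete flag $0=M_0\subset\dots\subset M_n=X$ with $M_k=M$. By (J2), choose nonzero $x_i\in M_i$ orthogonal to $M_{i-1}$. Let $y_i$ represent $\Phi x_i$, and let $g_i$ be its supporting functional.

Since $Y$ is smooth, $g_i$ vanishes on $\Phi(\mathbb PM_{i-1})$. So the matrix $(g_i(y_j))$ is triangular with nonzero diagonal. Hence $\dim Y=n$, and $\Phi(\mathbb PM)$ spans
$$\bigcap_{i>k}\ker g_i=\operatorname{span}(y_1,\dots,y_k).$$

In particular, the image of a line $m$ spans a line, which we denote by $\hat m$. By Lemma 1, it remains to prove that $\Phi$ is injective.

**Step 2.** *If $\Phi$ is not injective, then there are independent vectors $a,e$ with $\|e\|=1$, and a scalar $\tau\ne0$, such that*
$$\Phi[a+(s+\tau)e]=\Phi[a+se]\qquad\text{for all }s\in\mathbb F.\tag{3}$$

Suppose $o\ne p$ and $\Phi o=\Phi p=P$. Work in a projective plane containing $o$ and $p$, and choose a line $\ell\subset o^\perp$ in it. Since $Y$ is smooth, $P\notin\hat\ell$. Hence $o,p\notin\ell$. Regard $\ell$ as the line at infinity, and let $d\in\ell$ be the direction of $op$.

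Choose $v\in\ell$ with $v\ne d$ and $v\notin d^\perp$. By (J2), choose $u\in\ell$ with $u\perp v$. Then $u\ne d$ and $\Phi u\ne\Phi v$. Let $q$ be the intersection of the lines $ou$ and $pv$. The images of these two lines span distinct lines through $P$, so $\Phi q=P$.

Thus $o,p,q$ form a nondegenerate affine triangle whose vertices all map to $P$. The images of its three side directions are not all equal, so one of these images differs from both others. After renaming, the directions $d,u,v$ of $op,oq,pq$ satisfy $\Phi d\notin\{\Phi u,\Phi v\}$.

Let $m$ be the line $op$, and let $m'$ be its parallel through $q$. Both $\hat m$ and $\hat m'$ equal the line $\Lambda$ through $P$ and $\Phi d$. Since $\Lambda\cap\hat\ell=\{\Phi d\}$, neither $\Phi u$ nor $\Phi v$ lies on $\Lambda$.

If $r$ is an affine line with direction $u$ or $v$, then $\hat r$ meets $\Lambda$ in a single point. So $r\cap m$ and $r\cap m'$ have the same image. For every affine point $z\in m$ this gives
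$$\Phi(z)=\Phi\big(z+(q-o)\big)=\Phi\big(z+(q-o)+(p-q)\big)=\Phi\big(z+(p-o)\big),$$
which is (3).

**Step 3.** *If $|\lambda|$ is large, then $a+(r-\lambda)e\perp a+re$ for some $r\in\mathbb F$.*

Work in $W=\operatorname{span}(a,e)$. The set
$$C=\{f\in W^*:\|f\|\le1,\ \operatorname{Re}f(e)\ge\tfrac12\}$$
is nonempty, compact and convex. For $f\in C$ put
$$r(f)=-\frac{f(a)}{f(e)},\qquad x_f=e+\frac{a}{r(f)-\lambda}.$$
We have $|r(f)|\le2\|a\|$. So for $|\lambda|\ge6\|a\|$ we get $\|x_f-e\|\le\frac14$, and hence $J(x_f)\subset C$.

The map $f\mapsto J(x_f)$ has closed graph and nonempty convex values. By Kakutani's fixed point theorem, $f\in J(x_f)$ for some $f$. Since $f(a+r(f)e)=0$, the scalar $r=r(f)$ is as required.

Now take $\lambda$ to be a large integer multiple of $\tau$. By (3), two orthogonal points have the same image. This is impossible because $\Gamma(Y)$ has no loops. So $\Phi$ is injective, and Lemma 1 gives an isometry. It is onto because $\dim Y=n$. ∎

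## 6. Sharpness

### Proof of Theorem D

The idea is to find an open set of directions that all have the same incoming edges, and to deform the norm there.

Fix a unit vector $e\in H$. Write $x=x'+t(x)e$, where $x'$ lies in the Hilbert complement $H_0$ of $e$. Choose a smooth function $\beta:\mathbb R\to[0,1]$ with $\beta(0)=1$ and $\beta=0$ on $[\varepsilon^2/2,\infty)$. Put
$$b(x)=|t(x)|\,\beta\big(|x'|^2/|t(x)|^2\big),\qquad N_\eta(x)=|x|+\varepsilon|t(x)|+\eta\,b(x),$$
with $b=0$ on $H_0$.

*Convexity.* The function $b$ is absolutely homogeneous and $C^\infty$ off $0$, and its first two derivatives are bounded on the unit sphere. For $|x|=1$, let $v_\perp$ be the component of $v$ that is real-orthogonal to $x$. The Hessian of $|\cdot|$ at $x$ is $|v_\perp|^2$. By homogeneity, the Hessian of $b$ depends only on $v_\perp$.

So there is $0<\eta_0\le\varepsilon$ such that, for $0\le\eta\le\eta_0$, the Hessian of $|\cdot|+\eta b$ on the unit sphere is at least $\frac12|v_\perp|^2$. For these $\eta$, $N_\eta$ is a norm with the stated bounds. It is $C^\infty$ off $H_0$ and nonsmooth at every nonzero point of $H_0$.

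For $|x|=1$ and $x\notin H_0$,
$$\tfrac12D^2(N_\eta^2)(x)[v,v]\ge(DN_\eta(x)v)^2+\tfrac12|v_\perp|^2\ge c|v|^2 .$$
Here $c>0$ is independent of $x$, because $DN_\eta$ is bounded and $DN_\eta(x)x\ge1$. The function $N_\eta^2$ is convex, and a real affine line not contained in $H_0$ meets $H_0$ at most once. Hence $N_\eta^2-c|\cdot|^2$ is convex on such lines, and by continuity on all lines. So $N_\eta$ is strongly convex.

*The isomorphism.* Let $U=\{[y]:|y'|<\varepsilon|t(y)|\}$. For $|x|=1$, the supporting functionals of $N_0$ at $x$ are
$$y\mapsto\langle y,x\rangle+\varepsilon\gamma\,t(y),$$
where $\gamma=\overline{t(x)}/|t(x)|$ if $t(x)\ne0$, and $\gamma$ is any scalar with $|\gamma|\le1$ if $t(x)=0$.

Let $y\in U$. In the first case, the value at $y$ has modulus at least $\varepsilon|t(y)|-|y'|>0$. In the second case, it vanishes for a suitable $\gamma$. Therefore
$$\text{for the norm }N_0,\text{ each set }x^\perp\text{ either contains }U\text{ or misses }U.\tag{4}$$

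The norms are reflexive and strictly convex. So for each closed hyperplane $\Pi$ there is exactly one point $p_\eta(\Pi)$ that is $N_\eta$-orthogonal to $\Pi$. Near every nonzero vector outside $U$ we have $N_\eta=N_0$, so the supporting functionals there agree. Hence $p_0(\Pi)\notin U$ if and only if $p_\eta(\Pi)\notin U$. Both norms are smooth on $U$, so $p_0$ and $p_\eta$ are bijections from the same set of hyperplanes onto $U$.

Let $\Phi$ be the identity off $U$, and let $\Phi=p_\eta\circ p_0^{-1}$ on $U$. For every $x$, the set $(\Phi x)^\perp$ computed for $N_\eta$ equals the set $x^\perp$ computed for $N_0$. By (4), $\Phi$ maps this set onto itself. So $\Phi$ is an isomorphism $\Gamma(H,N_0)\to\Gamma(H,N_\eta)$.

*No isometries.* Let $T:(H,N_\eta)\to(H,N_\theta)$ be a surjective linear or conjugate-linear isometry. It preserves nonsmooth points, so $TH_0=H_0$. On $H_0$ both norms equal $|\cdot|$. For both norms, $[e]$ is the unique point orthogonal to $H_0$. Hence $Te=\gamma e$ for some scalar $\gamma$.

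Take a unit vector $x'\in H_0$. Comparing right derivatives at $s=0$ in $N_\eta(x'+se)=N_\theta(Tx'+s\gamma e)$ gives $\varepsilon=\varepsilon|\gamma|$. Therefore $1+\varepsilon+\eta=N_\eta(e)=N_\theta(e)=1+\varepsilon+\theta$, so $\eta=\theta$. ∎

### The hypotheses of Theorem C

The graph of real $\ell_2^3$ is 4-colourable [12]. It therefore maps homomorphically onto a four-point clique in $\ell_2^4$, and onto the clique $\{[(1,\pm1,\pm1)]\}$ in $\ell_\infty^3$. So neither $\dim Y\le\dim X$ nor smoothness of $Y$ can be omitted.

Finite dimension is also needed, even for bijections. Let
$$A=\{[(1,t,t^2,\dots)]:0\le t\le\tfrac12\}\subset\mathbb P\ell_2 .$$
No two points of $A$ are orthogonal. By the identity theorem for power series, each point of $\mathbb P\ell_2$ is orthogonal to only finitely many points of $A$. A countable cover by small balls gives a colouring $c:\mathbb P\ell_2\to\mathbb N$ in which orthogonal points have different colours. Write $\ell_2=\bigoplus_jK_j$ with each $K_j$ infinite-dimensional.

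We construct a bijection $\Phi$ such that, for $x\notin A$, the point $\Phi x$ lies in $\mathbb PK_{c(x)}$ and is orthogonal to $\Phi(A\cap x^\perp)$. Enumerate $\mathbb P\ell_2$ in order type $\mathfrak c$, and at the stage indexed by $x$ do the following.

1. Give distinct unused values to the finitely many points of $A\cap(x^\perp\cup\{x\})$ where $\Phi$ is undefined.
2. If $x\notin A$, give $x$ an unused value of the required kind.
3. If $x$ is not yet a value, assign it to a point of $A$ where $\Phi$ is undefined.

Fewer than $\mathfrak c$ points have been used at any stage, so these choices are possible. The result is a bijective homomorphism. It maps the dense set $\mathbb P\ell_2\setminus A$ into the non-dense set $\bigcup_j\mathbb PK_j$, so it is not standard.

## References

1. Lj. Arambašić, A. Guterman, B. Kuzma, R. Rajić, S. Zhilina, *What does Birkhoff–James orthogonality know about the norm?*, arXiv:2109.09414.
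2. A. Blanco, A. Turnšek, *On maps that preserve orthogonality in normed spaces*, Proc. Roy. Soc. Edinburgh Sect. A 136 (2006), 709–716.
3. R. Tanaka, *On Birkhoff–James orthogonality preservers between real non-isometric Banach spaces*, arXiv:2108.00655.
4. D. Ilišević, A. Turnšek, *Nonlinear Birkhoff–James orthogonality preservers in smooth normed spaces*, J. Math. Anal. Appl. 511 (2022).
5. A. Guterman, B. Kuzma, S. Singla, S. Zhilina, *Birkhoff–James classification of norm's properties*, arXiv:2402.13416.
6. B. Kuzma, S. Stefanović, *Isomorphisms of Birkhoff–James orthogonality on finite-dimensional $C^*$-algebra*, arXiv:2502.07913.
7. A. Fošner, B. Kuzma, T. Kuzma, N.-S. Sze, *Maps preserving matrix pairs with zero Jordan product*, Linear Multilinear Algebra 59 (2011).
8. M. Pankov, T. Vetterlein, *A geometric approach to Wigner-type theorems*, arXiv:2012.02063.
9. C.-A. Faure, *An elementary proof of the fundamental theorem of projective geometry*, Geom. Dedicata 90 (2002), 145–151.
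10. N. G. de Bruijn, *On almost additive functions*, Colloq. Math. 15 (1966).
11. A. W. Hales, E. G. Straus, *Projective colorings*, Pacific J. Math. 99 (1982).
12. C. D. Godsil, J. Zaks, *Colouring the sphere*, arXiv:1201.0486.
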